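\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathbb{R}^m}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\Dtwo}{\mathcal{D}_2}
\newcommand{\udx}{\langle u,D_x\rangle}
\newcommand{\dudx}{\langle D_u,D_x\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Sharp Sobolev Inequalities for the Higher Spin Laplace Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The higher spin Laplace operator is the conformally invariant second order operator acting on functions on $\Rm$ with values in the harmonic polynomials of degree $k$. In this paper, we determine the best constant and all extremals in its Sobolev inequality, for every $m\geq 5$ and every spin $1\leq k\leq m/2$. In contrast with the scalar case, the extremals vanish to order $k$ at two points of the conformal sphere. We first bound the energy from below by the Schouten tensor of an arbitrary conformal metric. The metric is then chosen by solving a fully nonlinear equation, and the sharp constant comes from the Chern-Gauss-Bonnet formula in dimension $m$ or $m+1$. As applications, we obtain the sharp Hardy-Littlewood-Sobolev inequality for the fundamental solution and a sharp criterion for zero modes.
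\end{abstract}

\section{Introduction}
The basic estimate in the potential theory of the Laplacian on $\Rm$ is the Sobolev inequality. Its best constant
$$S_m=\frac{m(m-2)}{4}\,|\Sp^m|^{2/m}$$
was found by Aubin \cite{Aubin} and Talenti \cite{Talenti}, and the dual inequality for the fundamental solution is a case of Lieb's theorem \cite{Lieb}. Conformal invariance also leads to sharp results for some first order systems. For the Dirac operator, we have Hijazi's inequality \cite{Hijazi} and the criterion for zero modes of Frank and Loss \cite{FL}. Wang and Zhang \cite{WZ} recently obtained the sharp inequality for the curl operator. In these results, the extremals have constant length with respect to a round metric on the sphere.

Higher spin theory replaces scalars and spinors by other irreducible representations of the Spin group, see \cite{Bures}. For the space $\Hk$ of harmonic polynomials of degree $k$, the role of the Laplacian is played by the higher spin Laplace operator $\Dtwo$. It is one of Branson's second order conformal covariants \cite{Br2}. In Clifford analysis, it was constructed together with its fundamental solution in \cite{ER} for $k=1$, where it is called the generalized Maxwell operator, and in \cite{DER} for all $k$. Ding and Ryan \cite{DR} decomposed it into Rarita-Schwinger operators and proved a Borel-Pompeiu formula. Poisson's equation, and the Dirichlet problem in the ball and the half-space, were solved in \cite{DR2,DNR}.

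However, to our knowledge, the best Sobolev constant for $\Dtwo$ has not been found for any $k\geq1$. The fundamental solution is an indefinite matrix, so the usual rearrangement arguments do not apply. The purpose of this paper is to prove that, for $m\geq5$ and $1\leq k\leq m/2$,
\begin{equation}\label{main}
-\int_{\Rm}[\Dtwo f,f]\,dx\ \geq\ S_{m,k}\Big(\int_{\Rm}|f|^{\frac{2m}{m-2}}dx\Big)^{\frac{m-2}{m}},
\end{equation}
where $[\ ,\ ]$ and $|\ |$ are the inner product and norm of $\Hk$, and
$$S_{m,k}=\frac{m-4}{m+2k-4}\Big(\frac{m+2k-2}{m-2}\Big)^{\frac{m-2}{m}}S_m .$$
Equality holds exactly for the multiples of the M\"obius transforms of
\begin{equation}\label{fstar}
f_*(x,u)=\frac{Z_x(u)}{(1+|x|^{2\beta})^{\frac{m-2}{2}}},\qquad \beta=\frac{m+2k-2}{m-2},
\end{equation}
where $Z_x(u)$ is the harmonic part of $\langle x,u\rangle^k$. In particular, spins $1$ and $2$ are settled in all dimensions $m\geq5$. The case $k>m/2$ remains open.

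The proof combines two known strategies. As in Hijazi's argument, we apply a Weitzenb\"ock formula in a conformal metric that is at our disposal. As in the mass transport and Alexandrov-Bakelman-Pucci proofs of Sobolev inequalities \cite{CNV,Cabre}, we solve an auxiliary nonlinear equation with the density of $f$ on the right hand side. Here the Monge-Amp\`ere equation is replaced by a conformally invariant equation for the Schouten tensor, of the type studied in \cite{Via,GW}. The main new tool is Theorem \ref{metric}, which gives a sharp lower bound for the solution of this equation in all dimensions $m\geq5$.

This paper is organized as follows. Section 2 recalls the facts that we need about $\Dtwo$ and the Schouten tensor. Section 3 connects the two by a Weitzenb\"ock formula. In Section 4, we show that zonal harmonics are extremal for the curvature term of this formula. This is the only step that requires $k\leq m/2$. Section 5 constructs the conformal metric. In Section 6, we prove (\ref{main}), classify the extremals and give the applications.

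\section{Preliminaries}
Throughout, $m\geq5$, $k\geq1$, and $\omega_m$ is the area of $\Sp^{m-1}$. We put
$$2^*=\frac{2m}{m-2},\qquad s=m+2k-4,\qquad t=m+k-2 .$$
Thus $2t=m+s$ and $s+2=(m-2)\beta$. For symmetric matrices, we write $A:W=\tr(AW)$ and $|W|^2=W:W$, and $W_0$ is the trace-free part of $W$.

Let $\Hk$ be the space of real harmonic polynomials in $u\in\Rm$, homogeneous of degree $k$, and let $\partial_a=\partial/\partial u_a$. We use the Fischer inner product $[p,q]=(p(\partial)q)(0)$, for which $\partial_a$ is adjoint to multiplication by $u_a$. On $\Hk$ it is a multiple of the inner product of $L^2(\Sp^{m-1})$, so our inequalities hold with either one. For $X\in\Rm$, let $Z_X\in\Hk$ be the polynomial congruent to $\langle X,u\rangle^k$ modulo $|u|^2$. Real multiples of the $Z_X$ are called \emph{zonal}. For $X\neq0$, the multiples of $Z_X$ are the only elements of $\Hk$ invariant under the rotations fixing $X$. We also set
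$$L_{ab}=u_a\partial_b-u_b\partial_a,\qquad M(h)_{ab}=\frac1k[\partial_ah,\partial_bh]\quad(h\in\Hk).$$
The matrix $M(h)$ is positive semidefinite and has trace $|h|^2$.

\textbf{The higher spin Laplace operator} \cite{DER} is
$$\Dtwo=\Delta_x-\frac{4\udx\dudx}{m+2k-2}+\frac{4|u|^2\dudx^2}{(m+2k-2)(m+2k-4)},$$
where $\udx=\sum u_a\partial_{x_a}$ and $\dudx=\sum\partial_a\partial_{x_a}$. Multiples of $|u|^2$ are orthogonal to $\Hk$, so its energy is
$$E(f)=-\int_{\Rm}[\Dtwo f,f]\,dx=\int_{\Rm}\Big(|\nabla f|^2-\frac{4}{s+2}|\dudx f|^2\Big)dx,$$
with $\nabla$ the gradient in $x$. Let $\dot H^1$ be the completion of $C_c^\infty(\Rm,\Hk)$ in the norm $\|\nabla f\|_2$. We will see in (\ref{coercive}) that $E^{1/2}$ is an equivalent norm. For a M\"obius transformation $\varphi$ with conformal factor $|\varphi'|$, put
$$f^\varphi(x,u)=|\varphi'(x)|^{\frac{m-2}{2}}f\Big(\varphi(x),\frac{\varphi'(x)u}{|\varphi'(x)|}\Big).$$
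The conformal invariance of $\Dtwo$ and its fundamental solution can be stated as follows.

\begin{theorem}[\cite{DER}, see also \cite{DR}]\label{known}
We have $E(f^\varphi)=E(f)$ and $\|f^\varphi\|_{2^*}=\|f\|_{2^*}$. If $R_x$ is the reflection in the hyperplane $x^\perp$, then $-\Dtwo$ is inverted by
$$GF(x,u)=\frac{m+2k-4}{(m-4)(m-2)\omega_m}\int_{\Rm}\frac{F(y,R_{x-y}u)}{|x-y|^{m-2}}\,dy .$$
\end{theorem}

By the classical Hardy-Littlewood-Sobolev inequality, $G$ maps $L^{2m/(m+2)}$ into $\dot H^1$.

Let $\sigma_j(W)$ be the $j$-th elementary symmetric function of the eigenvalues of a symmetric $n\times n$ matrix $W$, and let $\Gamma_j=\{\sigma_1>0,\dots,\sigma_j>0\}$. We use the following standard facts, see \cite{CNS}. The cone $\Gamma_j$ is convex and is preserved by adding positive semidefinite matrices. On it, $\sigma_j^{1/j}$ is concave and has positive definite gradient, and it vanishes on $\partial\Gamma_j$. The principal $(n-1)\times(n-1)$ blocks of a matrix in $\Gamma_j$ lie in $\Gamma_{j-1}$. Let $\sigma_j^+$ be equal to $\sigma_j$ on $\Gamma_j$ and to $0$ elsewhere. It is continuous and nondecreasing.

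If an $n$-dimensional metric $g$ has Schouten tensor $W_g$, then $e^{-2v}g$ has Schouten tensor
$$W(v)=W_g+\nabla^2v+dv\otimes dv-\tfrac12|dv|^2g .$$
We have $W_g=0$ on $\R^n$ and $W_g=\frac12g$ on $\Sp^n$. On the cylinder $\Sp^{n-1}\times\R$, we have $W_g=\frac12g_{\Sp^{n-1}}-\frac12dz^2$. Eigenvalues of $W(v)$ are always taken with respect to $g$. If $F$ is a function of the eigenvalues, homogeneous of degree $n/2$, then the measure $F(W(v))\,dV_g$ depends only on the metric $e^{-2v}g$. The Chern-Gauss-Bonnet formula has the following form.

\begin{theorem}[\cite{Via}]\label{GB}
If $n=2\ell$, then $\displaystyle\int_{\Sp^n}\sigma_\ell(W(v))\,dV=\binom n\ell2^{-\ell}\omega_{n+1}$ for every $v\in C^2(\Sp^n)$.
\end{theorem}

\section{Connection between $\Dtwo$ and the Schouten tensor}
In this section, we write $E(f)$ as a sum of squares and a curvature term. Formulas of this kind belong to the Weitzenb\"ock calculus of \cite{Br1,Br2}. We need the exact constants, so we give a direct proof.

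Write the elements of $\Rm\otimes\Hk$ as $T=(T_1,\dots,T_m)$, and let $\sd T=\sum\partial_aT_a\in\mathcal H_{k-1}$. The adjoint map is $(\sd^*h)_a=u_ah-s^{-1}|u|^2\partial_ah$. If $\sd T=0$, then $\sum u_aT_a$ is harmonic. Hence $\Rm\otimes\Hk$ is the orthogonal sum of
$$V_1=\{(\partial_ah)_a: h\in\mathcal H_{k+1}\},\quad V_2=\Big\{T:\sd T=0,\ \sum u_aT_a=0\Big\},\quad V_3=\sd^*\mathcal H_{k-1}.$$
Let $\pi_i$ be the projection onto $V_i$. Note that $\pi_1T=0$ if and only if $|u|^2$ divides $\sum u_aT_a$. We put
$$\alpha_1=\frac{m-2}2+k,\quad \alpha_2=\frac{m-4}{2},\quad c_1=\frac{(m-2)(m-4)}{st},\quad c_2=\frac{(m+2k)(t-1)}{st},$$
$$e=t+\frac{2(m-2)}{s},\qquad \A(h)=e|h|^2I-2kM(h).$$

\begin{proposition}\label{Weitz}
For $f\in C_c^\infty(\Rm,\Hk)$ and $v\in C^2(\Rm)$, we have
$$E(f)=\mathcal R(f,v)+\frac{m-4}{2t}\int_{\Rm}\A(f):W(v)\,dx,$$
where
$$\mathcal R(f,v)=\sum_{i=1}^2c_i\int_{\Rm}\big|\pi_i(\nabla f+\alpha_i\nabla v\otimes f)\big|^2dx\geq0 .$$
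\end{proposition}

To prove this, we need the spectra of the symmetric operators $\sD=\sd^*\sd$ and $(\sB T)_a=\sum_bL_{ba}T_b$.

\begin{lemma}\label{spec}
On $V_1,V_2,V_3$, the operator $\sB$ acts by $k,-1,-t$, and $\sD$ acts by $0,0,\lambda$, where $\lambda=(t-1)(s+2)/s=(e+t)/2$.
\end{lemma}
\begin{proof}
We have $(\sB T)_a=\partial_a\big(\sum_bu_bT_b\big)-T_a-u_a\sd T$. This gives the values on $V_1$ and $V_2$. If $T=\sd^*h$, then
$$\sd T=\Big(m+k-1-\frac{2(k-1)}s\Big)h=\lambda h,\qquad\sum_bu_bT_b=\frac{t-1}{s}|u|^2h .$$
Hence $\sD T=\lambda T$ and $\sB T=-(t-1)T-T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Weitz}]
Let $\sC=eI-\sB-2\sD$. Its eigenvalues on $V_1,V_2,V_3$ are
$$e-k=\frac{(m-2)(s+2)}{s},\qquad e+1=\frac{(m+2k)(t-1)}{s},\qquad 0 .$$
The following identities are checked on each $V_i$ with Lemma \ref{spec}:
\begin{align}
c_1\pi_1+c_2\pi_2&=I-\frac{4}{s+2}\sD+\frac{s-4t+4}{st}\sB,\label{i0}\\
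c_1\alpha_1\pi_1+c_2\alpha_2\pi_2&=\frac{m-4}{2t}\,\sC,\label{i1}\\
c_1\alpha_1^2\pi_1+c_2\alpha_2^2\pi_2&=\frac{m-4}{2t}\Big(\Big(\frac{(m-2)e}{2}-k\Big)I+\Big(e-\frac s2\Big)\sB+2\sD\Big).\label{i2}
\end{align}
Put $\xi=\nabla v$ and expand the squares in $\mathcal R(f,v)$. Since $L_{ab}=-L_{ba}$, we have $\int[\sB\nabla f,\nabla f]\,dx=0$ and $[\sB(\xi\otimes f),\xi\otimes f]=0$. By (\ref{i0}), the terms without $\xi$ integrate to $E(f)$. Next,
$$[(\sB+2\sD)(\xi\otimes f),\nabla f]=\sum_{a,b}\xi_a\big([\partial_bf,\partial_a\partial_{x_b}f]+[\partial_af,\partial_b\partial_{x_b}f]\big)=k\,\langle\xi,\operatorname{div}M(f)\rangle .$$
So, by (\ref{i1}), the terms linear in $\xi$ equal $\frac{m-4}{2t}\langle\xi,\operatorname{div}\A(f)\rangle$. By (\ref{i2}), the quadratic terms equal $\frac{m-4}{2t}$ times
$$\Big(\frac{(m-2)e}2-k\Big)|\xi|^2|f|^2+2k\langle M(f)\xi,\xi\rangle=\frac12|\xi|^2\tr\A(f)-\langle\A(f)\xi,\xi\rangle .$$
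Integrating the linear terms by parts completes the proof.
\end{proof}

\section{An extremal property of zonal harmonics}
To estimate the curvature term in Proposition \ref{Weitz}, we need to know how far $M(h)$ can be from a multiple of the identity. Let $\mu=(t-1)/s$, and notice that $\mu\geq3/4$ exactly when $m\geq2k$.

\begin{proposition}\label{zonal}
Let $h\in\Hk$ with $|h|=1$.
\begin{enumerate}
\item[(a)] For a unit vector $\xi$, we have $\langle M(h)\xi,\xi\rangle\leq\mu$, with equality if and only if $h$ is a multiple of $Z_\xi$.
\item[(b)] If $m\geq2k$, then $|M(h)_0|^2\leq\frac m{m-1}\big(\mu-\frac1m\big)^2$, with equality if and only if $h$ is zonal.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $M=M(h)$, $N_a=u_a\partial_a$ and $K_{ab}=u_a\partial_b+u_b\partial_a$. For an operator $N$, let $\langle N\rangle=[Nh,h]$, so that $\langle N_a\rangle=kM_{aa}$. For $a\neq b$, taking adjoints gives
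\begin{align}
|L_{ab}h|^2&=\langle2N_aN_b+N_a+N_b\rangle-2[\partial_a^2h,\partial_b^2h],\label{L}\\
|K_{ab}h|^2&=\langle2N_aN_b+N_a+N_b\rangle+2[\partial_a^2h,\partial_b^2h],\label{K}\\
[L_{ab}h,K_{ab}h]&=k(M_{bb}-M_{aa}).\label{LK}
\end{align}
We also have $\sum N_a=k$, $\sum\partial_a^2h=0$ and $|\partial_a^2h|^2=\langle N_a(N_a-1)\rangle$. Summing (\ref{L}), we get $\sum_b|L_{ab}h|^2=k+ksM_{aa}$, and then $\sum_{a<b}|L_{ab}h|^2=kt$. Therefore
\begin{equation}\label{Cas}
\sum_{2\leq a<b}|L_{ab}h|^2=ks(\mu-M_{11}).
\end{equation}
The left hand side vanishes exactly when $h$ is invariant under the rotations fixing $e_1$. This proves (a).

For (b), we rotate so that $M$ is diagonal, with entries $\mu_1\geq\dots\geq\mu_m\geq0$. Put $\kappa=\mu-\mu_1\geq0$ and
$$p_1=0,\qquad p_a=\mu_a-\frac{1-\mu_1}{m-1}\quad(a\geq2),\qquad r^2=\sum p_a^2 .$$
Then $\sum p_a=0$ and $|M_0|^2=\frac m{m-1}(\mu_1-\frac1m)^2+r^2$. By (a), $h$ is zonal if and only if $\kappa=0$, and in that case $r=0$ by symmetry. So we assume $\kappa>0$ and prove the strict inequality.

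If $\mu_1\leq2/3$, then $|M|^2\leq\mu_1^2+(1-\mu_1)\min(\mu_1,1-\mu_1)\leq5/9<\mu^2$. This suffices, since $|M|^2\geq\mu^2$ for zonal harmonics of norm one.

Now let $\mu_1>2/3$. We have to show that
\begin{equation}\label{goal}
r^2<\kappa q,\qquad\text{where}\quad q=\frac{m(\mu+\mu_1)-2}{m-1}>\frac{17m-24}{12(m-1)}>1 .
\end{equation}
We may assume $r>0$. By (\ref{LK}),
$$\sum_{2\leq a<b}(p_b-p_a)[L_{ab}h,K_{ab}h]=k(m-1)r^2 .$$
The Cauchy-Schwarz inequality and (\ref{Cas}) give
$$k^2(m-1)^2r^4\leq ks\kappa\,\Sigma,\qquad\Sigma=\sum_{1\leq a<b}(p_a-p_b)^2|K_{ab}h|^2 .$$
Using (\ref{K}), $\sum p_a=0$ and $\sum\partial_a^2h=0$, we find
$$\Sigma=(m+2k)\sum p_a^2\langle N_a\rangle+kr^2-2\Big|\sum p_aN_ah\Big|^2-2\Big|\sum p_a\partial_a^2h\Big|^2 .$$
Here $|\sum p_aN_ah|\geq\sum p_a\langle N_a\rangle=kr^2$. Also $p_a^2\leq\frac{m-2}{m-1}r^2$, because $p_2,\dots,p_m$ have sum zero. Hence
$$\Sigma\leq kr^2\Big(\frac{m-2}{m-1}(m+2k)(1-\mu_1)+1\Big)-2k^2r^4,$$
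and it follows that
\begin{equation}\label{rbound}
\big((m-1)^2+2ks\kappa\big)r^2\leq\kappa Y,\qquad Y=\frac{m-2}{m-1}(m+2k)s(1-\mu_1)+s .
\end{equation}
We have $s(1-\mu_1)=k-1+s\kappa$ and $1-\mu_1<1/3$. From $2k\leq m$, we also have $s\leq2(m-2)$ and $2k(k-1)\leq m(m-2)/2$. Thus
\begin{align*}
Y-2ks\kappa&\leq\frac{m-2}{m-1}\Big(\frac{ms}3+2k(k-1)\Big)+s\leq\frac76(m-1)(m-2)+2(m-2)\\
&=\frac{(m-1)(17m-24)}{12}-\frac{(3m-11)(m-4)}{12}<(m-1)^2q .
\end{align*}
Since $q>1$, we get $Y<((m-1)^2+2ks\kappa)q$. Now (\ref{rbound}) implies (\ref{goal}).
\end{proof}

We have $1-\frac{4k\mu}{s+2}=\frac{(m-2)(m-4)}{s(s+2)}$. Hence part (a) and Plancherel's theorem give, for all $k$,
\begin{equation}\label{coercive}
E(f)\geq\frac{(m-2)(m-4)}{s(s+2)}\|\nabla f\|_2^2,
\end{equation}
with equality when the Fourier transform $\hat f(\xi)$ is a complex multiple of $Z_\xi$ for almost every $\xi$.

\section{Conformal metrics with prescribed curvature}
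For a symmetric $m\times m$ matrix $W$, let
$$\delta=\sqrt{\frac m{m-1}}\,|W_0|,\qquad b=\frac{\tr W-\delta}{m}.$$
Then $W$ and $W^*=\operatorname{diag}(b+\delta,b,\dots,b)$ have the same $\sigma_1$ and $\sigma_2$. In particular, $\sigma_2(W)=\binom m2b(b+\frac2m\delta)$ and $\Gamma_2=\{b>0\}$. On $\Gamma_2$, we define
$$\Phi(W)=b^{\frac m2-1}\Big(b+\frac\delta2\Big),$$
which is homogeneous of degree $m/2$. The main result of this section is the following.

\begin{theorem}\label{metric}
For every smooth $\psi>0$ on $\Sp^m$, there is $v\in C^4(\Sp^m)$ such that, at every point, $W(v)\in\Gamma_2$ and
$$\Phi(W(v))\geq2^{-m/2}\omega_{m+1}\frac{\psi}{\int_{\Sp^m}\psi\,dV}.$$
\end{theorem}

The proof needs three lemmas. The first solves a nonlinear eigenvalue problem of a well-studied type, see \cite{GW,DN}. We include the argument, with the a priori estimate taken from the method of S.~Chen \cite{Chen1}.

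\begin{lemma}\label{exist}
Let $n\geq3$ and $2\leq j\leq n$. Let $F\in C^{2,1}_{loc}(\Gamma_j)\cap C(\overline{\Gamma_j})$ be orthogonally invariant, concave and homogeneous of degree one. Suppose that $F$ is positive with positive definite gradient $(F^{il})$ in $\Gamma_j$, and vanishes on $\partial\Gamma_j$. Then, for every smooth $\psi>0$ on $\Sp^n$, there are $v\in C^4(\Sp^n)$ and a constant $\Lambda>0$ with
$$W(v)\in\Gamma_j,\qquad F(W(v))=\Lambda\psi .$$
\end{lemma}
\begin{proof}
We use the continuity method along $1-\tau+\tau\psi$, $0\leq\tau\leq1$, with unknowns $\Lambda$ and $v\in C^{2,\alpha}$, $\int v=0$. By Schauder theory, solutions are of class $C^{4}$. For $\tau=0$, we take $v=0$. Below, $\psi$ denotes any function on this path. The linearized operator is $(\dot v,\dot\Lambda)\mapsto L\dot v-\dot\Lambda\psi$, where
$$Lh=F^{il}h_{il}+2F^{il}v_ih_l-\mathcal T\,v_ih_i,\qquad\mathcal T=\sum F^{ii}\geq F(I).$$
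It has index zero. For an element of its kernel, evaluation at the maximum and the minimum of $\dot v$ gives $\dot\Lambda=0$. The strong maximum principle then gives $\dot v=0$. This proves openness.

At a maximum of $v$ we have $W(v)\leq\frac12g$, and at a minimum we have $W(v)\geq\frac12g$. So $\Lambda$ is bounded above and away from zero. From $\tr W(v)>0$, we get $|\nabla v|^2\leq C(1+|\nabla^2v|)$. Now differentiate the equation once and twice, use concavity, and commute derivatives. This gives
\begin{align*}
L|\nabla v|^2&\geq2F^{il}v_{ia}v_{la}-C\mathcal T(1+|\nabla^2v|),\\
L\Delta v&\geq\mathcal T|\nabla^2v|^2-2F^{il}v_{ia}v_{la}-C\mathcal T(1+|\nabla^2v|).
\end{align*}
At a maximum of $H=\Delta v+|\nabla v|^2$, we therefore have $|\nabla^2v|^2\leq C(1+|\nabla^2v|)$. Hence $H\leq C$ everywhere. Since
$$0<\tr W(v)=H-\frac n2|\nabla v|^2+\frac n2$$
and $|W|\leq\tr W$ on $\Gamma_2$, the function $v$ is bounded in $C^2$. Thus $W(v)$ stays in a compact subset of $\Gamma_j$. The Evans-Krylov and Schauder estimates give closedness.
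\end{proof}

The next lemma is a conformal counterpart of the Alexandrov-Bakelman-Pucci estimate. It is also analogous to the holomorphic Morse inequalities of \cite{Dem}.

\begin{lemma}\label{Morse}
Let $n=2\ell\geq4$, let $U\subset\Sp^n$ be open and nonempty, and let $w\in C^2(U)$. Suppose that $w\to+\infty$ at $\partial U$ and that $\sigma_\ell^+(W(w))$ has compact support in $U$. (Both conditions are void if $U=\Sp^n$.) Then
$$\int_U\sigma_\ell^+(W(w))\,dV\geq\binom n\ell2^{-\ell}\omega_{n+1}.$$
\end{lemma}
\begin{proof}
Extend $\sigma_\ell^+(W(w))$ by zero, and let $\psi$ be any strictly larger smooth function on $\Sp^n$. Lemma \ref{exist}, applied to $\sigma_\ell^{1/\ell}$, gives $v$ and $\Lambda>0$ with $W(v)\in\Gamma_\ell$ and $\sigma_\ell(W(v))=\Lambda\psi$. The function $v-w$ attains its maximum in $U$. At that point $W(v)\leq W(w)$, so $\Lambda\psi\leq\sigma_\ell^+(W(w))<\psi$. Hence $\Lambda<1$, and Theorem \ref{GB} yields $\int\psi\,dV>\binom n\ell2^{-\ell}\omega_{n+1}$. Take the infimum over $\psi$.
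\end{proof}

\begin{lemma}\label{roots}
Let $2\leq j\leq m$. For every symmetric $m\times m$ matrix $W$, we have $\sigma_j^+(W)=0$ if $b\leq0$, and
$$\sigma_j^+(W)\leq\binom mjb^{j-1}\Big(b+\frac jm\delta\Big)\quad\text{if }b>0 .$$
\end{lemma}
\begin{proof}
We may assume $W\in\Gamma_j\subset\Gamma_2$ and $\delta>0$. The polynomial $\binom mj^{-1}\sigma_j(W-yI)$ in $y$ is a multiple of a derivative of the characteristic polynomial of $W$. So it equals $\prod_{i=1}^j(r_i-y)$ with real $r_i$. Its coefficients alternate in sign, so $r_i>0$. The sums $\sum r_i$ and $\sum r_i^2$ depend only on $\sigma_1(W)$ and $\sigma_2(W)$. Hence they are the same as for $W^*$, whose roots are $b$, taken $j-1$ times, and $b'=b+j\delta/m$. By the Cauchy-Schwarz inequality, $b'$ is the largest value that one of $j$ real numbers with these two sums can take. Thus all $r_i\leq b'$.

Let $Q$ be the polynomial of degree at most two that agrees with $\log$ at $b'$, and to first order at $b$. Since $\log'''>0$, the remainder formula gives $\log r\leq Q(r)$ for $0<r\leq b'$. Therefore
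$$\sum\log r_i\leq\sum Q(r_i)=(j-1)\log b+\log b' .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
We first check that Lemma \ref{exist} applies to $F=\Phi^{2/m}$ on $\Gamma_2$. As a function $F=\widetilde F(J,\delta)$ of $J=\tr W$ and $\delta$, it is a weighted geometric mean of the linear functions
$$b=\frac{J-\delta}m,\qquad b+\frac\delta2=\frac{J+(\frac m2-1)\delta}{m}.$$
So $\widetilde F$ is smooth and concave. Further, $\widetilde F_\delta\leq0$ for $\delta\geq0$, with equality at $\delta=0$. As $\delta$ is a Euclidean seminorm of $W$, it follows that $F$ is concave. It is locally $C^{2,1}$, because its part that is odd in $\delta$ starts with $\delta^3$. The eigenvalues of its gradient are at least $\widetilde F_J+\widetilde F_\delta>0$.

Hence there is $v$ with $W=W(v)\in\Gamma_2$ and $\Phi(W)$ a constant multiple of $\psi$. It remains to prove
\begin{equation}\label{total}
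\int_{\Sp^m}\Phi(W)\,dV\geq2^{-m/2}\omega_{m+1}.
\end{equation}
If $m=2j$, then $\sigma_j^+(W)\leq\binom mj\Phi(W)$ by Lemma \ref{roots}, and (\ref{total}) follows from Lemma \ref{Morse}.

Now let $m=2j+1$, so that $j\geq2$. We identify $\Sp^{m+1}$ minus two poles with $\Sp^m\times\R$. The round metric is then $(\cosh z)^{-2}(g+dz^2)$, where $g$ is the metric of $\Sp^m$. Fix $K>1$ with $K^2>\frac2m\max\tr W$, and let
$$\chi(z)=K\sqrt{z^2+\varepsilon^2},\qquad 0<\varepsilon<1 .$$
Consider the metric $e^{-2(v+\chi)}(g+dz^2)$. It is $e^{-2w}$ times the round metric, with $w=v+\chi-\log\cosh z$, and $w\to+\infty$ at the poles. With respect to $g+dz^2$, its Schouten tensor is
$$\widetilde W=\begin{pmatrix}W-\frac12\chi'^2g&\chi'\,dv\\[2pt] \chi'\,dv&\chi''+\frac12(\chi'^2-|dv|^2-1)\end{pmatrix}.$$
Where $\widetilde W\in\Gamma_{j+1}$, the upper left block lies in $\Gamma_j$ and so has positive trace. By the choice of $K$, this forces $|z|\leq C\varepsilon$. Apart from the term $\chi''$, the entries of $\widetilde W$ are bounded independently of $\varepsilon$. Hence $\sigma_{j+1}^+(\widetilde W)$ vanishes for $|z|>C\varepsilon$, and
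$$\sigma_{j+1}^+(\widetilde W)\leq\chi''\,\sigma_j^+\big(W-\tfrac12\chi'^2g\big)+C .$$
We apply Lemma \ref{Morse} on $\Sp^{m+1}$, substitute $\tau=\chi'(z)$, and let $\varepsilon\to0$. This gives
\begin{equation}\label{layer}
\int_{\Sp^m}\int_{\R}\sigma_j^+\big(W-\tfrac12\tau^2g\big)\,d\tau\,dV\geq\binom{2j+2}{j+1}2^{-j-1}\omega_{m+2}.
\end{equation}
(The inner integral resembles the boundary term in the Gauss-Bonnet formula of \cite{Chen2}.)

Put $I_j=\int_{-1}^1(1-\tau^2)^jd\tau$. Then $I_{j-1}=\frac m{2j}I_j$ and $\omega_{m+2}=I_j\,\omega_{m+1}$. So the right hand side of (\ref{layer}) is $\binom mj2^{-j}I_j\,\omega_{m+1}$. Subtracting $\frac12\tau^2g$ from $W$ lowers $b$ by $\frac12\tau^2$ and preserves $\delta$. By Lemma \ref{roots}, the inner integral is therefore at most
$$\binom mj\sqrt{2b}\,\Big(b^jI_j+\frac jm\,\delta\,b^{j-1}I_{j-1}\Big)=\binom mj\sqrt2\,I_j\,\Phi(W).$$
This proves (\ref{total}) for odd $m$ and completes the proof.
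\end{proof}

\section{Sharp inequalities for the higher spin Laplace operator}
We can now prove the main result.

\begin{theorem}\textbf{(Sharp Sobolev inequality)}\label{Sobolev}\\
Let $m\geq5$ and $1\leq k\leq m/2$. For all $f\in\dot H^1$, we have
$$E(f)\geq S_{m,k}\|f\|_{2^*}^2,\qquad S_{m,k}=\frac{m-4}{m+2k-4}\,\beta^{\frac{m-2}m}\,\frac{m(m-2)}4\,\omega_{m+1}^{2/m}.$$
Equality holds if and only if $f=cf_*^\varphi$, where $c\in\R$, $\varphi$ is a M\"obius transformation and $f_*$ is given by (\ref{fstar}).
\end{theorem}

Before the proof, we treat the \emph{radial} fields, by which we mean those of the form $f=\rho(|x|)Z_{x/|x|}$.

\begin{lemma}\label{radial}
For every $k\geq1$, radial fields in $\dot H^1$ satisfy $E(f)\geq S_{m,k}\|f\|_{2^*}^2$. Equality holds exactly for the multiples of the dilates of $f_*$.
\end{lemma}
\begin{proof}
The components of $x\mapsto Z_x$ are harmonic polynomials of degree $k$. By the Bochner-Hecke formula, $\hat f(\xi)$ is a multiple of $Z_\xi$, so equality holds in (\ref{coercive}). Moreover, with $r=|x|$,
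$$|\nabla f|^2=|Z_{e_1}|^2\big(\rho'^2+kt\,r^{-2}\rho^2\big).$$
Write $\rho=r^{-(m-2)/2}\eta(\beta\log r)$, and consider the scalar function $\rho_0=r^{-(m-2)/2}\eta(\log r)$. Since $\frac{(m-2)^2}4+kt=\beta^2\frac{(m-2)^2}4$, a change of variable gives
$$\frac{E(f)}{\|f\|_{2^*}^2}=\frac{(m-2)(m-4)}{s(s+2)}\,\beta^{2-\frac2m}\,\frac{\|\nabla\rho_0\|_2^2}{\|\rho_0\|_{2^*}^2}=\frac{S_{m,k}}{S_m}\,\frac{\|\nabla\rho_0\|_2^2}{\|\rho_0\|_{2^*}^2}.$$
By \cite{Aubin,Talenti,Lieb}, the last quotient is at least $S_m$, with equality exactly when $\eta$ is a multiple of a translate of $\cosh^{-(m-2)/2}$. These profiles give the multiples of the dilates of $f_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sobolev}]
\emph{Step 1: a pointwise estimate.} Let $0\neq h\in\Hk$. A direct calculation gives
$$\tr\A(h)=\frac{t(m-2)}s(m+2k)|h|^2,\qquad e-2k\mu=\frac{t(m-2)}s .$$
Define $\vartheta=\vartheta(h)$ by
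$$\frac1m\tr\A(h)-\sqrt{\frac{m-1}m}\,|\A(h)_0|=\frac{t(m-2)}s\,\vartheta\,|h|^2 .$$
Since $\A(h)_0=-2kM(h)_0$, Proposition \ref{zonal}(b) shows that $1\leq\vartheta\leq(m+2k)/m$, and that $\vartheta=1$ only for zonal $h$. We put $\N(0)=0$ and
$$\N(h)=|h|^2\,\vartheta^{\frac2m}\Big(\frac{m+2k-2\vartheta}{m+2k-2}\Big)^{\frac{m-2}m}.$$
The factor after $|h|^2$ is strictly increasing in $\vartheta$ on the above interval. So $\N$ is continuous and $\N(h)\geq|h|^2$, with equality only for zonal $h$.

For $W\in\Gamma_2$, the Cauchy-Schwarz inequality and the weighted arithmetic-geometric mean inequality give
\begin{align}
\A(h):W&\geq\frac1m\tr\A(h)\,\tr W-|\A(h)_0|\,|W_0|\nonumber\\
&=\frac{t(m-2)}s|h|^2\Big(2\vartheta\Big(b+\frac\delta2\Big)+(m+2k-2\vartheta)b\Big)\nonumber\\
&\geq\frac{tm(m-2)}s\,\beta^{\frac{m-2}m}\,\N(h)\,\Phi(W)^{\frac2m}.\label{pointwise}
\end{align}

\emph{Step 2: the inequality.} Let $0\neq f\in C_c^\infty(\Rm,\Hk)$, let $\varepsilon>0$, and put $\psi_0=\N(f)^{m/(m-2)}$. Under stereographic projection, $\psi_0\,dx$ becomes a measure with continuous density on $\Sp^m$. Choose a larger smooth positive density with total mass at most $(1+\varepsilon)\int\psi_0\,dx$. Apply Theorem \ref{metric} to it and return to $\Rm$. We obtain $v\in C^4(\Rm)$ with $W(v)\in\Gamma_2$ and
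$$\Phi(W(v))\geq\frac{2^{-m/2}\omega_{m+1}\,\psi_0}{(1+\varepsilon)\int\psi_0\,dx}.$$
Proposition \ref{Weitz} and (\ref{pointwise}) now yield
\begin{equation}\label{strong}
E(f)\geq\mathcal R(f,v)+(1+\varepsilon)^{-\frac2m}S_{m,k}\,\|\N(f)\|_{\frac m{m-2}} .
\end{equation}
Since $\mathcal R\geq0$ and $\N(f)\geq|f|^2$, the inequality follows, and it extends to $\dot H^1$ by density. By Lemma \ref{radial} and Theorem \ref{known}, every $cf_*^\varphi$ gives equality.

\emph{Step 3: regularity of extremals.} Conversely, let $\|f\|_{2^*}=1$ and $E(f)=S_{m,k}$. Then
\begin{equation}\label{EL}
-\Dtwo f=Vf,\qquad V=S_{m,k}|f|^{\frac4{m-2}}\in L^{m/2},
\end{equation}
so $f=G(Vf)$. Fix $2^*\leq q<\infty$. For large $A$, the operator $h\mapsto G(V1_{\{|f|>A\}}h)$ is a contraction on both $L^{2^*}$ and $L^q$, by the classical Hardy-Littlewood-Sobolev inequality. Also $G(V1_{\{|f|\leq A\}}f)\in L^{2^*}\cap L^\infty$. Hence $f\in L^q$. By elliptic regularity, $f$ is of class $C^2$, and it is smooth where $f\neq0$.

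\emph{Step 4: local form of extremals.} Take $f_\nu\in C_c^\infty(\Rm,\Hk)$ converging to $f$ in $\dot H^1$ and locally uniformly. Apply (\ref{strong}) with $\varepsilon=1/\nu$. We get functions $v_\nu$ with $\mathcal R(f_\nu,v_\nu)\to0$. By Fatou's lemma, we also get $\N(f)=|f|^2$. So $f(x)$ is zonal for every $x$.

Let $B$ be a ball whose closure lies in $\{f\neq0\}$. For $0\neq h\in\Hk$, the map $\xi\mapsto\pi_1(\xi\otimes h)$ is injective, since the irreducible polynomial $|u|^2$ divides neither $h$ nor a nonzero linear form. Hence $\nabla v_\nu$ converges in $L^2(B)$ to a gradient $\nabla v$, and
\begin{equation}\label{two}
\pi_1\nabla(e^{\alpha_1v}f)=0,\qquad\pi_2\nabla(e^{\alpha_2v}f)=0 .
\end{equation}
The first equation determines $\nabla v$ and shows that $v$ is smooth. We can write $e^{\alpha_1v}f=\pm Z_X$, with a smooth nowhere vanishing vector field $X$ on $B$. The first equation then says that $|u|^2$ divides $\udx\langle X,u\rangle$. In other words, $X$ is a conformal Killing field.

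To use the second equation, take $y,z\in\mathbb C^m$ with $\langle y,y\rangle=\langle y,z\rangle=\langle z,z\rangle=0$ for the bilinear inner product. The element
$$T=y\otimes\langle z,u\rangle\langle y,u\rangle^{k-1}-z\otimes\langle y,u\rangle^k$$
lies in the complexification of $V_2$. Write $X_y=\langle X,y\rangle$, and let $\nabla_y$ be the derivative in $x$ along $y$. We have $e^{\alpha_2v}f=\pm e^{-(k+1)v}Z_X$. Pairing its gradient with $T$ gives
$$\nabla_y\big(e^{-(k+1)v}X_zX_y^{k-1}\big)-\nabla_z\big(e^{-(k+1)v}X_y^k\big)=0 .$$
As $X$ is conformal Killing, $\nabla_yX_y=0$ and $\nabla_zX_y=-\nabla_yX_z$. So this equation reduces to
$$X_y^{k-1}\,d(e^{-2v}X)(y,z)=0,$$
where $X$ is regarded as a one-form. The pairs with $X_y\neq0$ are dense among the pairs considered. The bivectors $y\wedge z$ span the irreducible representation $\Lambda^2\mathbb C^m$. Therefore
\begin{equation}\label{closed}
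d(e^{-2v}X)=0,\qquad\text{and in particular}\quad X\wedge dX=0 .
\end{equation}

Conformal Killing fields correspond to two-forms $\Theta$ on Minkowski space $\R^{m+1,1}$. The condition $X\wedge dX=0$ on $B$ says that $\Theta\wedge\Theta$ vanishes on an open set of null hyperplanes, so $\Theta\wedge\Theta=0$. Thus $\Theta$ is decomposable, and its plane is Lorentzian, degenerate or spacelike. After replacing $f$ by a M\"obius transform, we may therefore assume that, on some ball, $X$ is a constant multiple of
$$x,\qquad e_1,\qquad\text{or}\qquad x_1e_2-x_2e_1 .$$

\emph{Step 5: global form of extremals.} Let $\Omega$ be the component of $\{f\neq0\}$ containing this ball. Conformal Killing fields are polynomial, and two of them that are pointwise proportional on an open set are constant multiples of each other. Hence the same $X$ serves on all of $\Omega$, up to constant factors, and $X\neq0$ on $\Omega$.

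In the three cases, $X/|X|^2$ is a constant multiple of $d\tau$, where $\tau$ is $\log|x|$, $x_1$, or the polar angle in the $(x_1,x_2)$-plane. The level sets of $\tau$ are spheres, hyperplanes, or half-hyperplanes. By (\ref{closed}), $e^{-v}|X|$ is locally a function of $\tau$. The same is then true of
$$|X|^{\frac{m-2}2}|f|=\mathrm{const}\cdot(e^{-v}|X|)^{\alpha_1}.$$
Since $f$ is continuous and vanishes on $\partial\Omega$, every level set that meets $\Omega$ is contained in $\Omega$. In the second and third cases, this gives $\int_\Omega|f|^{2^*}dx=\infty$, which is impossible. So $\Omega=\{r_1<|x|<r_2\}$ with $0\leq r_1<r_2\leq\infty$, and $f1_\Omega$ is a radial field in $\dot H^1$.

Put $\theta=\int_\Omega|f|^{2^*}dx\in(0,1]$. Testing (\ref{EL}) with $f1_\Omega$ and using Step 2, we get
$$S_{m,k}\,\theta=E(f1_\Omega)\geq S_{m,k}\,\theta^{\frac{m-2}m}.$$
Hence $\theta=1$, and $f=f1_\Omega$ is radial. Lemma \ref{radial} completes the proof.
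\end{proof}

The inequality holds with the same constant for complex or Clifford algebra valued harmonic polynomials. Indeed, we can apply it to each real component and use Minkowski's inequality.

For $k>m/2$, Lemma \ref{radial} still shows that the best constant is at most $S_{m,k}$, but we do not know whether they are equal. The proof above cannot cover all spins, because Proposition \ref{zonal}(b) fails for the normalization of $\operatorname{Re}(u_1+iu_2)^k$ when $k$ is large compared with $m$.

As a first application, we obtain the sharp estimate for the volume potential that appears in the Borel-Pompeiu formula of \cite{DR}.

\begin{theorem}\textbf{(Sharp Hardy-Littlewood-Sobolev inequality)}\\
Let $m\geq5$ and $1\leq k\leq m/2$. For $F\in L^{2m/(m+2)}(\Rm,\Hk)$, we have
$$\int_{\Rm}\int_{\Rm}\frac{[F(x,u),F(y,R_{x-y}u)]}{|x-y|^{m-2}}\,dx\,dy\leq\Big(\frac{m-2}{m+2k-2}\Big)^{\frac{m-2}m}\frac{4\,\omega_m}{m\,\omega_{m+1}^{2/m}}\,\|F\|_{\frac{2m}{m+2}}^2 .$$
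Equality holds if and only if $F=c\,|f_*^\varphi|^{4/(m-2)}f_*^\varphi$ for some $c\in\R$ and some M\"obius transformation $\varphi$.
\end{theorem}
\begin{proof}
Let $f=GF$. Then
$$S_{m,k}\|f\|_{2^*}^2\leq E(f)=\int_{\Rm}[F,f]\,dx\leq\|F\|_{\frac{2m}{m+2}}\|f\|_{2^*}.$$
Hence $\int[F,GF]\,dx\leq S_{m,k}^{-1}\|F\|_{2m/(m+2)}^2$, which is the stated inequality by Theorem \ref{known}. Equality requires that $f$ is an extremal in Theorem \ref{Sobolev} and that $F$ is a multiple of $|f|^{4/(m-2)}f$. The converse follows from (\ref{EL}).
\end{proof}

The second application is a higher spin analogue of the criterion of \cite{FL}.

\begin{theorem}\textbf{(Sharp criterion for zero modes)}\\
Let $m\geq5$ and $1\leq k\leq m/2$. Let $V$ be a function on $\Rm$ with values in $\operatorname{End}(\Hk)$, whose operator norm lies in $L^{m/2}$. If $\Dtwo f+Vf=0$ has a nonzero solution $f\in\dot H^1$, then $\|V\|_{m/2}\geq S_{m,k}$. This bound is attained by a scalar multiple of $|f_*|^{4/(m-2)}$.
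\end{theorem}
\begin{proof}
We have $S_{m,k}\|f\|_{2^*}^2\leq E(f)=\int[Vf,f]\,dx\leq\|V\|_{m/2}\|f\|_{2^*}^2$. The potential in (\ref{EL}) gives equality.
\end{proof}

\end{document}
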